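\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}

\title{Below $3/2$ for Weighted 3-Set Packing,\\
and $k/4+O(\log k)$ for Larger Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time $1.499$-approximation for weighted
$3$-set packing. The best previous ratio was $3/2+\eps$, due to Wang, Yu,
and Yu (2026), who also showed that their scheme cannot go below $3/2$.
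Our algorithm runs local search on auxiliary weights computed from a
fractional packing. The analysis reduces to one linear inequality that
counts how many current sets block each comparison set. Exchanges of bounded
size prove a version of this inequality that gives $k/2+\eps$ for every
$k\ge3$. For $k=3$, further exchanges found by an unweighted algorithm make
the inequality strictly stronger. For larger $k$, a separate rounding
argument gives ratio $k/4+\frac12\ln k+O(1)$. This improves the recent bounds
$k/4+O(k\log\log k/\log k)$ for general weights and $k/4+O(\sqrt k)$ for unit
weights. The bounds for general $k$ also hold for maximum-weight independent
set in induced $K_{1,k+1}$-free graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}
An instance of weighted $k$-set packing lists a family $\F$ of $n$ sets.
Each set $S$ has at most $k$ elements and a nonnegative rational weight
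$w(S)$. A \emph{packing} is a subfamily of pairwise disjoint sets, and $\OPT$
is the largest total weight of a packing. A $\rho$-approximation returns a
packing of weight at least $\OPT/\rho$. For $k=2$ this is the matching
problem, while $k=3$ already contains $3$-dimensional matching.

With unit weights, exchanges of bounded size give ratio
$k/2+\eps$~\cite{HS89}, and exchanges of logarithmic size give
$(k+1)/3+\eps$~\cite{Cyg13,FY14}. With general weights, Berman~\cite{Ber00}
obtained $(k+1)/2+\eps$ by searching on squared weights.
Neuwohner~\cite{Neu21} and Thiery and Ward~\cite{TW23} improved on this, and
Thiery~\cite{Thi23} reached $\sqrt3$ for $k=3$ and $k/2$ for $k\ge7$.
For $k=3$, Tong and Xu~\cite{TX26} then obtained $1.6908$, and Wang, Yu, and
Yu~\cite{WYY26} obtained $3/2+\eps$.

The value $k/2$ is a barrier for these methods. Neuwohner~\cite{Neu24} showed
that local search on a power of the weights cannot pass it, even with
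exchanges of logarithmic size. Wang, Yu, and Yu showed that their recovery
phase does not pass it either. For large $k$, the barrier was crossed with
the help of unweighted subroutines~\cite{Neu23,ST26,TZ26}. Very recently,
Hajiaghayi and Mittal~\cite{HM26} and Hu, Ma, Wu, Zhang, and Chen~\cite{Hu26}
proved that the best ratio is $(1/4+o(1))k$ unless
$\mathsf{NP}\subseteq\mathsf{BPP}$. The algorithms of~\cite{HM26} have ratio
$k/4+O(k\log\log k/\log k)$ for general weights and $k/4+O(\sqrt k)$ for unit
weights. These asymptotic results do not improve the ratio for $k=3$.

\subsection{Our results}
The first theorem crosses the barrier for sets of size three.

\begin{theorem}\label{thm:three}
Let
\[
 \rho^\star=\frac{77+8\ln(9/8)}{52}=1.49888\ldots
\]
For every fixed $\eps>0$, weighted $3$-set packing has a deterministic
polynomial-time $(\rho^\star+\eps)$-approximation. In particular, it has a
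$1.499$-approximation.
\end{theorem}

The second theorem extends the main theorem of~\cite{WYY26}, including its
graph version, to every $k$. From $k=6$ onward it gives a ratio below $k/2$.

\begin{theorem}\label{thm:general}
Fix $k\ge3$ and $\eps>0$. Let $r\in(0,1)$ solve $2/r+2\ln r=k+1$, and put
$\rho_k=1/(2r-r^2)$. Weighted $k$-set packing has a deterministic
polynomial-time approximation with ratio $\min\{k/2,\rho_k\}+\eps$. So does
maximum-weight independent set in induced $K_{1,k+1}$-free graphs. For
$k\ge4$,
\[
 \rho_k\le\frac k4+\frac{\ln k}2+\frac9{16}.
\]
\end{theorem}

Table~\ref{tab:ratios} lists some values. As far as we know, the two theorems
improve the weighted ratio for every $k\ge3$. For $k\ge17$, the value $\rho_k$
is also smaller than the unit-weight ratio $(k+1)/3$. The gain for $k=3$ is
numerically small, and we do not reach the unit-weight ratio $4/3+\eps$.

\begin{table}[htbp]
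\centering
\caption{Ratios for weighted $k$-set packing, rounded up.}\label{tab:ratios}
\begin{tabular}{@{}lccccccccc@{}}
\toprule
$k$&3&4&5&6&7&8&10&20&100\\
\midrule
Ratio&$1.499$&$2+\eps$&$2.5+\eps$&$2.85$&$3.15$&$3.45$&$4.03$&$6.80$&$27.51$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{How the parts fit together}
Give the sets auxiliary weights $u$, and let $A$ be a local optimum for $u$.
Write $d_A(S)$ for the number of members of $A$ that meet $S$. We look for
constants $\alpha,\kappa,K$ such that
\begin{equation}\label{eq:blocking}
 \sum_{o\in O}\bigl(\alpha-\kappa\,d_A(o)\bigr)u(o)\le K\,u(A)
 \qquad\text{for every packing }O.
\end{equation}
We call \eqref{eq:blocking} a \emph{blocking inequality}. On its own it is
weak, because it charges a heavy set $o$ to blockers that may be much
lighter. A fractional packing $x$ removes this weakness. If $x$ stands in
for $O$, then the amount charged to each possible blocker is known before
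the search begins. We can therefore choose $u$ so that the total charge to
a set is its true weight. The resulting ratio is
\[
 \frac{K+\kappa k}{\alpha}.
\]
If $x$ violates the inequality, then we have found a cutting plane and we
try another $x$. No power potential or recovery phase is needed.

Exchanges of bounded size prove \eqref{eq:blocking} with
$(\alpha,\kappa,K)\approx(4,1,k)$, which gives $k/2$. For $k=3$, the critical
configuration has $3|A|/2$ comparison sets, each with two blockers of about
its own weight. An unweighted $4/3$-approximation finds $9|A|/8$ disjoint
sets in such a configuration. We therefore also run that algorithm inside
each weight band $[\theta,9\theta/8]$. This improves the constants to
\[
 (\alpha,\kappa,K)\approx\bigl(52,\ 9,\ 50+8\ln\tfrac98\bigr),
\]
which gives $\rho^\star$. The ratio $\rho_k$ comes from a different
algorithm, which rounds a linear program by repeatedly fixing a small packing.

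Several ingredients come from earlier work. The residuals and transfers of
Section~\ref{sec:transfers}, and their construction from trees, are those
of~\cite{WYY26}. The use of covers goes back to Arkin and
Hassin~\cite{AH98}. Calling an unweighted algorithm inside weighted local
search is Neuwohner's idea~\cite{Neu23}, and averaging over weight bands
appears in~\cite{ST26,TZ26}. Counting blockers against a fractional solution
is related to arguments of Molloy and Reed~\cite{MR02} and Chan and
Lau~\cite{CL12}. The cutting-plane loop is the round-or-cut method of Carr et
al.~\cite{CFLP00}, applied to set packing in~\cite{HM26}.
Section~\ref{sec:large} uses the relaxation and the descent through local
packings of~\cite{HM26}, with a degree-based potential of the kind used
in~\cite{Hu26}. Our contributions are the reduction to blocking inequalities,
the two inequalities themselves, and a potential for which the descent
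handles arbitrary weights with no loss.

Section~\ref{sec:model} describes the local-search algorithm, and
Section~\ref{sec:reduction} proves the reduction. Sections~\ref{sec:transfers}
and~\ref{sec:bands} prove the blocking inequalities. Section~\ref{sec:large}
treats large $k$. Section~\ref{sec:final} completes both proofs, and
Section~\ref{sec:limits} covers graphs and the remaining gaps.

\section{Model and algorithm}\label{sec:model}
Throughout, $k\ge3$ is fixed and $\delta>0$ is a small fixed rational number.
Weights and vectors extend additively to subfamilies, and
$[z]_+=\max\{z,0\}$.

\subsection{Preprocessing and exchanges}
Empty sets can be added to any output, so we set them aside. We may assume
that some remaining weight is positive. Scale the weights so that the largest
is $\lceil n/\delta\rceil$, round them down, and discard the sets of weight
zero. Each packing loses at most $n$, and the new optimum is at least
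$n/\delta$. This costs a factor of at most $1+\delta$ in the ratio. From now
on,
\begin{equation}\label{eq:scale}
 w(S)\in\{1,\ldots,\lceil n/\delta\rceil\}\quad(S\in\F),
 \qquad \OPT\ge n/\delta .
\end{equation}

Let $N[S]$ consist of the members of $\F$ that meet $S$, including $S$
itself, and put $N[X]=\bigcup_{S\in X}N[S]$. Disjoint sets meet $S$ in
different elements, so
\begin{equation}\label{eq:claw}
 |O\cap N[S]|\le k\qquad\text{for every packing }O.
\end{equation}
For a packing $A$, write $N_A(X)=A\cap N[X]$ and $N_A(S)=A\cap N[S]$, so that
$d_A(S)=|N_A(S)|$. \emph{Inserting} a packing $X$ replaces $A$ by
$(A\setminus N_A(X))\cup X$. The insertion is \emph{improving} for weights $u$
if $u(X)>u(N_A(X))$. We allow $X$ to contain members of $A$.

\subsection{Local search with band exchanges}
The inner algorithm receives a family with positive integer weights $u$ and
has an integer parameter $H\ge1$. For $k=3$, it can also use the following
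known result as a black box.

\begin{theorem}[Cygan~\cite{Cyg13}; see also~\cite{FY14}]\label{thm:cygan}
For every fixed $\rho_0>4/3$, unweighted $3$-set packing has a deterministic
polynomial-time $\rho_0$-approximation.
\end{theorem}

For the current packing $A$ and a real number $\theta>0$, define
\[
 A_\theta=\{a\in A:\theta\le u(a)\le\tfrac98\theta\},\qquad
 \F_\theta=\{S:u(S)\ge\theta,\ N_A(S)\subseteq A_\theta\}.
\]
Let $X_\theta$ be the packing that the algorithm of Theorem~\ref{thm:cygan}
returns on $\F_\theta$. Inserting $X_\theta$ is a \emph{band exchange}. The
family $\F_\theta$ changes only when $\theta$ passes a value $u(S)$ or
$\frac89u(a)$. Hence there are only $O(n)$ band exchanges to test.

\begin{algorithm}
\caption{Local search for weights $u$}\label{alg:inner}
\begin{enumerate}
\item Set $A\gets\varnothing$.
\item While one of the following insertions is improving, perform it:
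 \begin{enumerate}
 \item a packing $X$ with $|X|\le k^{2H}$;
 \item a packing $X_\theta$ (only in the version \emph{with bands}, for $k=3$).
 \end{enumerate}
\item Return $A$.
\end{enumerate}
\end{algorithm}

Each step raises $u(A)$ by at least one. The running time is therefore
polynomial in $n$ and the largest weight.

\subsection{Choosing the auxiliary weights}
Fix positive rational numbers $\alpha,\kappa,K$ with $K>\kappa k$. Let
$x\in[0,1]^\F$ satisfy $x(N[S])\le k$ for every $S$, and define
\[
 (M_xu)(S)=\sum_{T\in N[S]}x_T\,u(T).
\]
The map $u\mapsto[w-\kappa M_xu]_+/K$ contracts the maximum norm by the
factor $\kappa k/K<1$. Its unique fixed point $u^*\ge0$ satisfies
\begin{equation}\label{eq:fixed}
 Ku^*(S)+\kappa(M_xu^*)(S)\ge w(S),
 \qquad\text{with equality if }u^*(S)>0.
\end{equation}
Starting from zero, $O(\log n)$ iterations give a rational vector $u'$ within
distance one of $u^*$. Then $u=[\lfloor u'\rfloor-1]_+$ is a nonnegative
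integer vector with
\begin{equation}\label{eq:round}
 u^*(S)-3\le u(S)\le u^*(S)\qquad(S\in\F).
\end{equation}

\begin{algorithm}
\caption{Local search guided by a fractional packing}\label{alg:outer}
For each integer $V$ from $1$ to $w(\F)$, run the ellipsoid method on the
constraints
\[
 y\in[0,1]^\F,\qquad y(N[S])\le k\quad(S\in\F),\qquad
 \textstyle\sum_Sw(S)y_S\ge V .
\]
At each query point $x$ that satisfies them, do the following.
\begin{enumerate}
\item Compute $u$ as in \eqref{eq:round}.
\item Run Algorithm~\ref{alg:inner} on the sets with $u(S)>0$, and record its
 output $A$.
\item If $y=x$ violates
\begin{equation}\label{eq:cut}
 \textstyle\sum_S\bigl(\alpha-\kappa\,d_A(S)\bigr)u(S)\,y_S\le K\,u(A),
\end{equation}
 report \eqref{eq:cut} as a separating inequality. Otherwise stop the run for
 this $V$.
\end{enumerate}
Return the recorded packing of largest $w$-weight.
\end{algorithm}

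We use the ellipsoid method in its standard form~\cite[Chapter~6]{GLS88}.
Suppose that each query is answered by a violated inequality of encoding
length at most $\varphi$. Then, in time polynomial in the dimension and
$\varphi$, the method concludes that the reported inequalities have no common
solution. The coefficients in \eqref{eq:cut} have polynomial size and a fixed
denominator, whatever $x$ is. Thus Algorithm~\ref{alg:outer} runs in
polynomial time.

\section{From a blocking inequality to a ratio}\label{sec:reduction}
The next lemma is the only place where the true weights enter the analysis of
local search.

\begin{lemma}\label{lem:reduction}
Suppose that, for every subfamily of $\F$ and all positive integer weights $u$
on it, the output of Algorithm~\ref{alg:inner} satisfies \eqref{eq:blocking}
for all packings $O$ in that subfamily. Then Algorithm~\ref{alg:outer} returns
a packing of weight at least
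\[
 \alpha\left(\frac1{K+\kappa k}-3\delta\right)\OPT .
\]
\end{lemma}
\begin{proof}
Consider the run with $V=\OPT$. The incidence vector of an optimal packing
satisfies the initial constraints, by \eqref{eq:claw}. It also satisfies every
inequality \eqref{eq:cut}, because sets with $u(S)=0$ contribute nothing and
the hypothesis covers the others. The ellipsoid method therefore cannot
conclude that there is no solution. So the run stops at a point $x$ that
satisfies \eqref{eq:cut} for the corresponding $u$ and $A$.

Counting intersecting pairs from the side of $A$ gives
\[
 \sum_Sd_A(S)u(S)x_S=\sum_{a\in A}(M_xu)(a).
\]
Every $a\in A$ has $u^*(a)\ge u(a)>0$, so \eqref{eq:fixed} is an equality at
$a$. Since $u\le u^*$, inequality \eqref{eq:cut} yields
\begin{equation}\label{eq:lower}
 \alpha\sum_Su(S)x_S\le\sum_{a\in A}\bigl(Ku(a)+\kappa(M_xu)(a)\bigr)\le w(A).
\end{equation}
Next multiply \eqref{eq:fixed} by $x_S$ and sum over $S$. This gives
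\[
 \OPT\le\sum_Sw(S)x_S
 \le\sum_Tu^*(T)\,x_T\bigl(K+\kappa\,x(N[T])\bigr)
 \le(K+\kappa k)\sum_Tu^*(T)x_T .
\]
By \eqref{eq:round} and \eqref{eq:scale}, replacing $u^*$ by $u$ lowers the
last sum by at most $3n\le3\delta\,\OPT$. Substituting in \eqref{eq:lower}
proves the lemma.
\end{proof}

\section{From local optimality to a blocking inequality}\label{sec:transfers}
In this section and the next, $u$ is positive, $A$ is the output of
Algorithm~\ref{alg:inner}, and $O$ is any packing. Form the bipartite graph on
$A$ and $O$ in which $a\sim o$ when the two sets meet. A set in both packings
appears once on each side. All degrees are at most $k$, and $o\in O$ has degree
$d_o=d_A(o)$. We have $d_o\ge1$, since inserting $o$ alone is not improving.

\subsection{Residuals and transfers}
The following decomposition adapts~\cite[Section~5]{WYY26} to general $k$. We
include a proof, in which we average the messages themselves so as to obtain a
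single decomposition.

\begin{lemma}\label{lem:transfers}
There are nonnegative residuals $t_a$, transfers $F_{oa}$ for $o\sim a$, and
reduced weights $\tilde u_o\le u(o)$ with the following properties, where
$f_a=\sum_{o\sim a}F_{oa}$ and $F_o=\sum_{a\sim o}F_{oa}$:
\begin{align}
 u(a)&=t_a+f_a &&(a\in A),\label{eq:budget}\\
 \tilde u_o&\le F_o+\sum_{a\sim o}t_a-\max_{a\sim o}t_a &&(o\in O),
 \label{eq:demand}\\
 \sum_{o\in O}\bigl(u(o)-\tilde u_o\bigr)&\le\frac kH\,u(A).\label{eq:error}
\end{align}
\end{lemma}
\begin{proof}
For each edge $oa$, define $F^0_{oa}=0$ and
\begin{equation}\label{eq:messages}
 F^{h+1}_{oa}=\Bigl[u(o)-\sum_{c\sim o,\ c\ne a}
 \Bigl(u(c)-\sum_{o'\sim c,\ o'\ne o}F^h_{o'c}\Bigr)\Bigr]_+ .
\end{equation}
We first show that
\begin{equation}\label{eq:capacity}
 \sum_{o\sim a}F^h_{oa}\le u(a)\qquad(a\in A,\ 0\le h\le H).
\end{equation}

Consider the tree of walks from $a$ that never immediately reverse an edge.
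Regard each walk as a copy of its last vertex, with the same weight. A copy of
a vertex is adjacent to exactly one copy of each neighbor of that vertex.
Whenever $F^h_{oa}>0$, select the copy of $o$ next to the root. At each of its
other neighbors $c$, continue recursively with the positive messages
$F^{h-1}_{o'c}$. By induction on $h$, the weight of the copies selected in this
branch, minus the weight of their neighbors other than the root, is
$F^h_{oa}$. In all, at most $\sum_{i<h}k^{2i+1}\le k^{2H}$ copies are selected.

Let $m_o$ be the number of selected copies of $o$. Let $n_c$ be the number of
copies of $c\in A$ that are adjacent to a selected copy. Then
\[
 \sum_{o\sim a}F^h_{oa}-u(a)\le\sum_om_ou(o)-\sum_cn_cu(c).
\]
If $o\sim c$, distinct copies of $o$ are adjacent to distinct copies of $c$, so
$n_c\ge m_o$. Put $X_j=\{o:m_o\ge j\}$ for $j\ge1$. Each $c$ lies in $N_A(X_j)$
for at most $n_c$ values of $j$. Hence the right-hand side is at most
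\[
 \sum_{j\ge1}\bigl(u(X_j)-u(N_A(X_j))\bigr).
\]
Every $X_j$ is a packing of at most $k^{2H}$ sets, so no term is positive.
This proves \eqref{eq:capacity}.

Now put $F_{oa}=\frac1H\sum_{h=1}^HF^h_{oa}$ and $t_a=u(a)-f_a$. The residuals
are nonnegative by \eqref{eq:capacity}. Dropping the positive part in
\eqref{eq:messages} gives an upper bound on $u(o)$, which we average over
$h=0,\ldots,H-1$. The average of $F^h$ over this range is $F-F^H/H$. Using
\eqref{eq:capacity} for $h=H$, we obtain for every $a\sim o$
\[
 u(o)\le F_{oa}+\sum_{c\sim o,\ c\ne a}\Bigl(t_c+F_{oc}+\frac{u(c)}H\Bigr).
\]
Choose $a$ with the largest residual, and set
$\tilde u_o=[u(o)-u(N_A(o))/H]_+$. This gives \eqref{eq:demand}.
Inequality \eqref{eq:error} holds because each member of $A$ has at most $k$
neighbors.
\end{proof}

\subsection{The inequality for bounded exchanges}
\begin{proposition}\label{prop:half}
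For every $k\ge3$,
\[
 \sum_{o\in O}(4-d_o)\,u(o)\le k\Bigl(1+\frac3H\Bigr)u(A).
\]
\end{proposition}
\begin{proof}
Terms with $d_o\ge4$ are not positive and can be dropped. For the others,
\eqref{eq:demand} gives
\[
 (4-d_o)\tilde u_o
 \le(4-d_o)\Bigl(F_o+\frac{d_o-1}{d_o}\sum_{a\sim o}t_a\Bigr)
 \le3F_o+\sum_{a\sim o}t_a .
\]
The last step uses $(4-d)(d-1)\le d$, which is equivalent to $(d-2)^2\ge0$.
The sum over $o$ is at most $\sum_a(3f_a+kt_a)\le k\,u(A)$, by
\eqref{eq:budget}. By \eqref{eq:error}, restoring $u(o)$ adds at most
$3k\,u(A)/H$.
\end{proof}

\section{A sharper inequality for sets of size three}\label{sec:bands}
Now let $k=3$, and let $A$ be the output of Algorithm~\ref{alg:inner} with
bands.

\begin{proposition}\label{prop:three}
We have
\[
 \sum_{o\in O}(52-9d_o)\,u(o)
 \le\Bigl(50+6\rho_0\ln\frac98+\frac{129}H\Bigr)u(A).
\]
\end{proposition}

The coefficients on the left are $43$, $34$, and $25$ for $d_o=1,2,3$. To see
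what the bands contribute, suppose that all weights are equal, that every set
of $O$ has two blockers, and that every set of $A$ has three neighbors. The
left-hand side is then $51\,u(A)$, and bounded exchanges alone do not exclude
this case. We will subtract a credit from each set with two blockers of similar
weight. The band exchanges bound the total credit.

\subsection{Averaging over bands}
If $o$ has exactly two neighbors $a$ and $c$, define its \emph{credit} by
\[
 B_o=\Bigl[\min\{u(a),u(c),u(o)\}-\tfrac89\max\{u(a),u(c)\}\Bigr]_+ .
\]
For all other $o\in O$, put $B_o=0$.

\begin{lemma}\label{lem:credit}
The credits satisfy $\sum_{o\in O}B_o\le\rho_0\ln(9/8)\,u(A)$.
\end{lemma}
\begin{proof}
Fix $\theta>0$. The family $O\cap\F_\theta$ is a packing in $\F_\theta$, so it
has at most $\rho_0|X_\theta|$ members. Every set in $X_\theta$ has weight at
least $\theta$, and inserting $X_\theta$ is not improving. Therefore
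\[
 \theta\,|O\cap\F_\theta|\le\rho_0\,u(X_\theta)
 \le\rho_0\,u(N_A(X_\theta))\le\rho_0\,u(A_\theta).
\]
Divide by $\theta$ and integrate over $\theta>0$. A set $o$ with two neighbors
lies in $\F_\theta$ for $\theta$ in an interval of length $B_o$, so the left
side integrates to at least $\sum_oB_o$. A set $a\in A$ lies in $A_\theta$
exactly when $\frac89u(a)\le\theta\le u(a)$. It therefore contributes
$\rho_0\,u(a)\ln(9/8)$ to the right side.
\end{proof}

\subsection{Local charges}
Take the decomposition of Lemma~\ref{lem:transfers}, and define
\[
 e_a=\min\bigl\{\tfrac{16}3f_a,\ \tfrac23t_a\bigr\}\qquad(a\in A).
\]
Each $o\in O$ charges each neighbor $a$ the amount in Table~\ref{tab:charges}.

\begin{table}[htbp]
\centering
\caption{The charge from $o$ to a neighbor $a$.}\label{tab:charges}
\begin{tabular}{@{}c@{\qquad}l@{}}
\toprule
$d_o$&Charge\\
\midrule
1&$43F_{oa}$\\[3pt]
2&$34F_{oa}+\frac{50}3t_a+e_a$\\[3pt]
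3&$25F_{oa}+\frac{50}3t_a$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:sent}
The charges sent by $o$ sum to at least $(52-9d_o)\tilde u_o-6B_o$.
\end{lemma}
\begin{proof}
If $d_o=1$, then \eqref{eq:demand} reads $\tilde u_o\le F_o$. If $d_o=3$, it
gives $\tilde u_o\le F_o+\frac23\sum_{a\sim o}t_a$. Both cases follow at once.

Let $d_o=2$, and name the neighbors $a,c$ so that $t_a\le t_c$. Then
$\tilde u_o\le t_a+F_o$, and we must prove
\begin{equation}\label{eq:goal}
 34\tilde u_o-6B_o\le34F_o+\tfrac{50}3(t_a+t_c)+e_a+e_c .
\end{equation}
Suppose first that $e_a=\frac23t_a$ or $e_c=\frac23t_c$. Then
$e_a+e_c\ge\frac23t_a$, so the right side of \eqref{eq:goal} is at least
$34F_o+34t_a\ge34\tilde u_o$. This suffices because $B_o\ge0$.

In the remaining case, $e_a+e_c=\frac{16}3(f_a+f_c)$. By \eqref{eq:budget},
both $u(a)$ and $u(c)$ lie between $t_a$ and $t_c+f_a+f_c$. Hence
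\[
 B_o\ge\min\{t_a,\tilde u_o\}-\tfrac89(t_c+f_a+f_c).
\]
The function $z\mapsto34z-6\min\{t_a,z\}$ is increasing, and its value at
$z=t_a+F_o$ is $28t_a+34F_o$. It follows that
\[
 34\tilde u_o-6B_o\le34F_o+28t_a+\tfrac{16}3t_c+e_a+e_c .
\]
Finally, $28t_a+\frac{16}3t_c\le\frac{50}3(t_a+t_c)$, since the difference of
the two sides is $\frac{34}3(t_c-t_a)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:received}
The charges received by $a$ sum to at most $50\,u(a)$.
\end{lemma}
\begin{proof}
The set $a$ has at most three neighbors. If none has degree one, the total is
at most
\[
 34f_a+50t_a+3e_a\le50f_a+50t_a ,
\]
where we used $e_a\le\frac{16}3f_a$. If some neighbor has degree one, then at
most two charges involve $t_a$ or $e_a$. Using $e_a\le\frac23t_a$, the total is
at most
\[
 43f_a+\tfrac{100}3t_a+2e_a\le43f_a+\tfrac{104}3t_a .
\]
By \eqref{eq:budget}, both bounds are at most $50\,u(a)$.
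\end{proof}

\subsection{Summing the charges}
\begin{proof}[Proof of Proposition~\ref{prop:three}]
Lemmas~\ref{lem:sent}, \ref{lem:received}, and~\ref{lem:credit} give
\[
 \sum_o(52-9d_o)\tilde u_o\le50\,u(A)+6\sum_oB_o
 \le\Bigl(50+6\rho_0\ln\frac98\Bigr)u(A).
\]
The coefficients $52-9d_o$ lie between $25$ and $43$. By \eqref{eq:error},
replacing $\tilde u_o$ by $u(o)$ adds at most $129\,u(A)/H$.
\end{proof}

\section{Rounding for larger sets}\label{sec:large}
We now describe the algorithm with ratio $\rho_k$. This section does not use
local search.

\subsection{The potential and the relaxation}
For $0\le d\le1$, put $r(d)=1$. For $d>1$, let $r(d)\in(0,1)$ be the solution
of $2/r+2\ln r=d+1$. The left side decreases from infinity to $2$ on $(0,1]$,
so $r(d)$ is well defined, continuous, and nonincreasing. Define
\begin{equation}\label{eq:g}
 g(d)=2r(d)-r(d)^2\min\{1,d\}.
\end{equation}
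For $d\le1$, this is $2-d$. For $d>1$, implicit differentiation gives
$r'=-r^2/(2(1-r))$, and so $g'=2(1-r)r'=-r^2$. Thus
\begin{equation}\label{eq:derivative}
 g'(d)=-r(d)^2\qquad(d\ge0).
\end{equation}
In particular, $g$ is positive, decreasing, and convex, and $g(k)=1/\rho_k$.

Fix an integer $J$ with $(1+\delta)^J\ge2k/r(k)$, and put $b=k^J$.
Following~\cite{HM26}, call $x\in[0,1]^\F$ \emph{locally feasible} if every
nonempty packing $P$ with $|P|\le b$ admits a random packing $Q\subseteq N[P]$
such that
\[
 \Pr[S\in Q]=x_S\qquad\text{for all }S\in N[P].
\]
By \eqref{eq:claw}, such a $Q$ has at most $k|P|$ members. Local feasibility
is therefore described by a linear program of polynomial size, with one
variable for each pair $(P,Q)$. The incidence vector of every packing is
locally feasible. Setting coordinates to zero preserves local feasibility,
since the corresponding sets can be deleted from each $Q$.

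For a locally feasible $x$, write $D_S=x(N[S])$ and $r_S=r(D_S)$. Taking
$P=\{S\}$ shows that $D_S\le k$. Define the potential
\[
 \Phi(x)=\sum_Sw(S)\,x_S\,g(D_S).
\]
Let $x^P$ be the vector obtained from $x$ by setting all coordinates in $N[P]$
to zero.

\subsection{A small packing that pays for its loss}
\begin{lemma}\label{lem:commit}
If $x\ne0$ is locally feasible, then its support contains a nonempty packing
$P$ with $|P|\le b$ and
\[
 \Phi(x)-\Phi(x^P)\le(1+\delta)\,w(P).
\]
\end{lemma}
\begin{proof}
For a packing $P$, define
\[
 m(P)=\sum_{S\in N[P]}w(S)x_Sr_S^2,\qquad
 R(P)=\sum_{T\notin N[P]}w(T)x_Tr_T^2\;x\bigl(N[T]\cap N[P]\bigr).
\]
Passing to $x^P$ lowers $D_T$ by $x(N[T]\cap N[P])$. By convexity and
\eqref{eq:derivative}, the surviving terms of $\Phi$ increase by at least
$R(P)$ in total. Hence
\begin{equation}\label{eq:loss}
 \Phi(x)-\Phi(x^P)\le\sum_{S\in N[P]}w(S)x_Sg(D_S)-R(P).
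\end{equation}

For $0\le j\le J$, let $\lambda_j>0$ be the minimum of $m(P)/w(P)$ over
nonempty packings $P$ in the support of $x$ with $|P|\le k^j$. A heaviest set
in the support shows that $\lambda_0\le k$.

Suppose that $\lambda_J\le r(k)/2$, and let $P$ attain $\lambda_J$. Since
$g(D_S)\le2r_S\le2r_S^2/r(k)$, the right side of \eqref{eq:loss} is at most
$2m(P)/r(k)\le w(P)$. This $P$ proves the lemma.

Otherwise $\lambda_0/\lambda_J\le(1+\delta)^J$, so some $j<J$ satisfies
$\lambda_j\le(1+\delta)\lambda_{j+1}$. Let $P$ attain $\lambda_j$, and write
$\lambda=\lambda_{j+1}$. Draw the random packing $Q\subseteq N[P]$ given by
local feasibility. It lies in the support of $x$ and has at most $k^{j+1}$
members, so $m(Q)\ge\lambda w(Q)$.

A set $T$ belongs to $N[Q]$ exactly when $Q$ has a member in $N[T]$. The
probability of this event is at most $x(N[T]\cap N[P])$. For $T\in N[P]$, we
use instead the bound $\min\{1,D_T\}$. Taking expectations gives
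\[
 \lambda\sum_{S\in N[P]}w(S)x_S\le\E\,m(Q)
 \le\sum_{S\in N[P]}w(S)x_Sr_S^2\min\{1,D_S\}+R(P).
\]
Substitute this lower bound on $R(P)$ into \eqref{eq:loss}. By \eqref{eq:g} and
the inequality $2r-\lambda\le r^2/\lambda$, we obtain
\[
 \Phi(x)-\Phi(x^P)\le\sum_{S\in N[P]}w(S)x_S(2r_S-\lambda)
 \le\frac{m(P)}\lambda=\frac{\lambda_j}{\lambda_{j+1}}\,w(P)
 \le(1+\delta)\,w(P).\qedhere
\]
\end{proof}

The arithmetic--geometric mean step is applied to each set separately, with the
same $\lambda$. This is why unequal weights and unequal degrees cause no loss.

\subsection{The rounding algorithm}
\begin{proposition}\label{prop:rounding}
A packing of weight at least $\OPT/((1+3\delta)\rho_k)$ can be found
deterministically in polynomial time.
\end{proposition}
\begin{proof}
Compute a locally feasible $x$ that maximizes $\sum_Sw(S)x_S$. Since $g$ is
decreasing and $D_S\le k$, we have $\Phi(x)\ge g(k)\OPT=\OPT/\rho_k$.

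While $x\ne0$, enumerate the nonempty packings $P$ of at most $b$ sets in its
support. Estimate $\Phi(x)-\Phi(x^P)$ to within $\delta$, evaluating $r$ by
bisection. Choose a packing whose estimate is at most $(1+2\delta)w(P)$. One
exists by Lemma~\ref{lem:commit}, because $w(P)\ge1$. Add $P$ to the output and
replace $x$ by $x^P$.

There are at most $n$ rounds. The output is a packing, since each round removes
from the support every set that meets $P$. Each round lowers $\Phi$ by at most
$(1+3\delta)w(P)$, and the final potential is zero. Summing over the rounds
proves the claim.
\end{proof}

\section{Approximation guarantees}\label{sec:final}
All algorithms above run in polynomial time for fixed $k,\delta,H$, and
$\rho_0$. It remains to choose these parameters. We have made no attempt to
keep the exponents small.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Run Algorithm~\ref{alg:outer} with bands, with $\alpha=52$, $\kappa=9$, and a
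rational number
\[
 K\ge50+6\rho_0\ln\tfrac98+\tfrac{129}H .
\]
Then $K>27=\kappa k$. By Proposition~\ref{prop:three} and
Lemma~\ref{lem:reduction}, the ratio tends to $(K+27)/52$ as $\delta\to0$.
Taking $\rho_0$ close to $4/3$ and $H$ large brings $(K+27)/52$ arbitrarily
close to $\rho^\star$.

For an explicit choice, take $\rho_0=4/3+10^{-3}$ and $H=10^5$. Since
$\ln(9/8)<0.1178$, we may use $K=50.945$. Then $(K+27)/52<1.49895$, and a small
enough $\delta$ gives ratio $1.499$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} for set packing]
Run Algorithm~\ref{alg:outer} without bands, with $\alpha=4$, $\kappa=1$, and
$K=k(1+3/H)>k$. By Proposition~\ref{prop:half} and Lemma~\ref{lem:reduction},
its ratio tends to $k/2+3k/(4H)$ as $\delta\to0$. Also run the algorithm of
Proposition~\ref{prop:rounding}, and keep the heavier packing. For large $H$
and small $\delta$, the ratio is at most $\min\{k/2,\rho_k\}+\eps$.

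To bound $\rho_k$, write $r=r(k)$. Its defining equation gives
\[
 \rho_k=\frac1{2r}+\frac1{2(2-r)}
 =\frac{k+1}4+\frac12\ln\frac1r+\frac1{2(2-r)} .
\]
For $k\ge4$, we have $2k-2\ln k\ge k+1$, which implies $r\ge1/k$. The defining
equation also gives $r\le2/(k+1)\le2/5$. Hence
$\rho_k\le\frac{k+1}4+\frac12\ln k+\frac5{16}$, as claimed.
\end{proof}

\section{Extensions and limits}\label{sec:limits}
\subsection{Independent sets in graphs without large induced stars}
\begin{proof}[Proof of Theorem~\ref{thm:general} for graphs]
Let $\F$ be the vertex set of an induced $K_{1,k+1}$-free graph. Read $N[S]$ as
the closed neighborhood and ``packing'' as ``independent set''. Two vertices
meet if they are equal or adjacent. Inequality \eqref{eq:claw} still holds: an
independent set meets $N[S]$ either in $S$ alone or in at most $k$ neighbors of
$S$. Algorithm~\ref{alg:inner} without bands, Algorithm~\ref{alg:outer}, and
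Sections~\ref{sec:reduction}, \ref{sec:transfers}, and~\ref{sec:large} use only
this inequality and the symmetry of the relation $T\in N[S]$. They therefore
apply unchanged.
\end{proof}

Theorem~\ref{thm:three} uses Theorem~\ref{thm:cygan}, which concerns set
systems. For induced $K_{1,4}$-free graphs, our ratio remains $3/2+\eps$.

\subsection{What remains open}
Bounded exchanges cannot give a better ratio through
Lemma~\ref{lem:reduction}. To see this, use the standard high-girth
example~\cite{HS89,WYY26}. Take a $k$-regular graph of large girth, whose
vertex--edge incidences are the ground elements. Let $A$ contain one set for
each vertex and $O$ one set for each edge, all of weight one. No small
insertion is improving, every $d_o$ equals two, and $|O|=k|A|/2$. Thus
\eqref{eq:blocking} forces $K\ge(\alpha-2\kappa)k/2$, that is,
$(K+\kappa k)/\alpha\ge k/2$. The improvement in Theorem~\ref{thm:three} comes
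from the band exchanges, which may insert arbitrarily many sets.

The natural goal for $k=3$ is $4/3+\eps$, matching the best known ratio for
unit weights. We have not proved or ruled out this bound. Our argument recovers
only a small part of the gap because the unweighted algorithm may choose the
lightest sets of a band. Wide bands lose weight in this way, while narrow bands
miss sets whose blockers have different weights. By Lemma~\ref{lem:reduction},
any search procedure with a stronger blocking inequality would immediately
improve the ratio. For large $k$, the leading term of Theorem~\ref{thm:general}
is optimal unless $\mathsf{NP}\subseteq\mathsf{BPP}$~\cite{HM26,Hu26}. We do
not know whether the term $\frac12\ln k$ can be replaced by a constant.

\end{document}
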